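\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Fp}{\mathbb{F}_p^{*}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The distribution of the discrepancy of modular hyperbolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$ and a non-zero residue $a$, let $\sqrt p\,D(a)$ be the largest error made when the number of solutions of $xy\equiv a\pmod p$ in a box is replaced by its expected value. Weil's bound gives $D(a)\ll(\log p)^2$. We determine how often $D(a)$ is large. The proportion of residues with $D(a)>V$ is
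\[
\exp\Big(-\exp\Big(\tfrac{\pi\sqrt3}{2}\sqrt V+O(\log V)\Big)\Big),
\]
uniformly for large $V$ up to $(\frac4{3\pi^2}+o(1))(\log\log p)^2$. In particular $D(a)$ reaches this size for every large $p$. We also locate the boxes responsible: for almost all $a$ with $D(a)>V$, their sides end extremely close to $1/3$ and $2/3$. For every $a$ we prove that $D(a)\le(\frac1{3\pi^2}+o(1))(\log p)^2$, which lowers the classical constant by a factor greater than $9$. Similar results are obtained for D.~H.~Lehmer's problem on the parity of modular inverses.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bounds on the discrepancy of modular hyperbolas}
Counting the solutions of $xy\equiv a\pmod p$ in a box is one of the oldest uses of Kloosterman sums, and Shparlinski's survey \cite{Sh12} describes many problems that depend on it. Let $p$ be a large prime, let $a\in\Fp$, and put $\T=\mathbb R/\Z$ and
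\[
\mathcal H_a:=\{(x/p,y/p):xy\equiv a \ (\mathrm{mod}\ p)\}\subset\T^2 .
\]
For arcs $I,J\subset\T$ we define
\[
\Delta(a;I,J):=\frac{\#(\mathcal H_a\cap(I\times J))-(p-1)|I||J|}{\sqrt p},
\qquad D(a):=\sup_{I,J}|\Delta(a;I,J)|.
\]
Completing the sums, and applying Weil's bound and Cochrane's trigonometric inequality \cite{Co87}, one finds that
\begin{equation}\label{Eq:Classical}
D(a)\le\Big(\frac{32}{\pi^4}+o(1)\Big)(\log p)^2 .
\end{equation}
Bounds of this order underlie Zhang's work on Lehmer's problem \cite{Zh93} and Cooper's proof that inversion is a quasirandom permutation \cite{Co05}. They also give Niederreiter's estimate \cite{Ni89} for the inversive generator $x\mapsto a\bar x+b$. Indeed, over a full period the pairs of consecutive terms form a translate of $\mathcal H_a$ together with one more point.

In the opposite direction, Niederreiter \cite{Ni90} obtained the lower bound $D(a)\gg1$ for a positive proportion of parameters. The average-case analysis of Eichenauer-Herrmann and Emmerich \cite{EE96} leaves the same gap of $(\log p)^2$. These results leave open how large $D(a)$ can be, how often it is large, and which boxes make it so.

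\subsection{The distribution of $D(a)$ over residue classes}
The corresponding questions in one dimension have been studied in depth. Montgomery and Vaughan \cite{MV79} proved that the normalized maximum of a character sum has bounded moments. Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK18} then showed that its tail is doubly exponential. For partial sums of Kloosterman and Birch sums the subject was opened by Kowalski and Sawin \cite{KS16} and Lamzouri \cite{La20}. Autissier, Bonolis and Lamzouri \cite{ABL21} obtained the tail $\exp(-\exp(\frac\pi2V+O(1)))$ for several such families, and Lebreton \cite{Le26} has recently studied both the distribution and the location of the maximum.

In these families of exponential sums the Fourier coefficients behave like independent random variables. For the hyperbola this fails badly, because all frequencies $(h,k)$ with the same product carry the same Kloosterman sum. The tail therefore depends on how much cancellation occurs among the factorizations of an integer. Throughout the paper we write
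\begin{equation}\label{Eq:kappa}
\kappa:=\frac4{3\pi^2},\qquad \tau=\tau(V):=\sqrt{V/\kappa}=\frac{\pi\sqrt3}2\sqrt V ,
\end{equation}
and $\log_j$ is the $j$-fold iterated logarithm.

\begin{thm}\label{Thm:Main}
There is an absolute constant $C$ with the following property. If $p$ is a large prime and
\begin{equation}\label{Eq:Range}
C\le V\le\kappa\,(\log_2p-C\log_3p)^2,
\end{equation}
then
\[
\frac1{p-1}\#\{a\in\Fp:D(a)>V\}=\exp\Big(-\exp\Big(\frac{\pi\sqrt3}2\sqrt V+O(\log V)\Big)\Big).
\]
In particular, $\max_aD(a)\ge(\kappa+o(1))(\log_2p)^2$ as $p\to\infty$.
\end{thm}

To our knowledge this is the first lower bound for $\max_aD(a)$ that tends to infinity at a specified rate.

\begin{rem}
The constant $\kappa$ in \eqref{Eq:Range} cannot be increased, since the formula would then give a positive proportion smaller than $1/p$. It is natural to conjecture that $\max_aD(a)\sim\kappa(\log_2p)^2$. We prove the lower bound in this conjecture. The upper bound remains open, and Theorem \ref{Thm:Uniform} below is far from it.
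\end{rem}

\subsection{Key ideas in the proof of Theorem \ref{Thm:Main}}
We expand $\Delta(a;I,J)$ in a Fourier series and cut it at $|hk|=y$. The tail is shown to be small for most $a$ by high moments. This scheme goes back to \cite{MV79} and \cite{BGGK18}. We handle the supremum by a grid and Minkowski's inequality, as in Lamzouri and Nath \cite[Lemma 5.1]{LN24}. The arithmetic input is the independence of dilated Kloosterman sums, which comes from the work of Katz \cite{Ka88}.

The main new step concerns the initial part of the series. We must maximize $\sum_{n\le y}|(u*v)(n)|/n$, where each of $u$ and $v$ is a difference of two additive characters. The absolute values mean that $u*v$ is tested against arbitrary signs, so estimates for sums with multiplicative coefficients do not apply. Instead we move prime factors between $h$ and $k$ while keeping $hk$ fixed, using the Tur\'an--Kubilius inequality in the manner of K\'atai \cite{Kat86}. This reduces the problem to an inequality for closed subgroups of $\T^2$, which we can solve exactly.

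\subsection{A structure result for large discrepancies}
Let $I_0:=[1/3,2/3]$. If an arc $I$ runs from $\alpha_1$ to $\alpha_2$, let $\delta(I)=\delta(\alpha)$ be the distance, in the maximum norm on $\T^2$, from $\alpha=(\alpha_1,\alpha_2)$ to the set $\{(1/3,2/3),(2/3,1/3)\}$. Thus $\delta(I)$ is small when $I$ is close to $I_0$ or to its complement. Both possibilities must be allowed, since replacing an arc by its complement only changes the sign of $\Delta$, up to $O(p^{-1/2})$.

\begin{thm}\label{Thm:Structure}
Let $V$ satisfy \eqref{Eq:Range}. Among the residues $a$ with $D(a)>V$, all but a proportion $\exp(-e^{\tau})$ have the following properties.
\begin{itemize}
\item[1.] Whenever $|\Delta(a;I,J)|>V$, we have
\[
\max(\delta(I),\delta(J))\le\exp\big(-\tau+O(\sqrt{\tau\log\tau})\big).
\]
\item[2.] We have $D(a)=|\Delta(a;I_0,I_0)|+O(\sqrt V\log V)$.
\end{itemize}
\end{thm}

So a large discrepancy is almost always caused by an excess or a shortage of points in the middle ninth of the square. The points $1/3$ and $2/3$ play a similar role for sums of even characters; see \cite{GS07} and \cite{BGGK18}.

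\subsection{A uniform bound, and Lehmer's problem}
The solution of the extremal problem also improves \eqref{Eq:Classical} for every residue. The following result may be compared with the improvements of the constant in the P\'olya--Vinogradov inequality by Hildebrand \cite{Hi88} and by Granville and Soundararajan \cite{GS07}.

\begin{thm}\label{Thm:Uniform}
As $p\to\infty$ we have
\[
\max_{a\in\Fp}D(a)\le\Big(\frac1{3\pi^2}+o(1)\Big)(\log p)^2 .
\]
\end{thm}

Let $(p-1)/2+E(a)$ be the number of solutions of $xy\equiv a\pmod p$ with $0<x,y<p$ and $x+y$ odd. D.~H.~Lehmer asked for an estimate of this number when $a=1$ (see \cite[F12]{Gu04}). Zhang \cite{Zh93, Zh03} proved that $E(1)\ll\sqrt p(\log p)^2$ and that $\sum_aE(a)^2\sim\frac34p^2$. In the first of these estimates, completion gives the constant $4/\pi^2+o(1)$.

\begin{cor}\label{Cor:Lehmer}
There is an absolute constant $C$ such that, for either sign and $C\le V\le\frac2{\pi^2}(\log_2p-C\log_3p)^2$,
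\[
\frac1{p-1}\#\{a\in\Fp:\pm E(a)>V\sqrt p\}=\exp\Big(-\exp\Big(\pi\sqrt{V/2}+O(\log V)\Big)\Big).
\]
Moreover $|E(a)|\le(\frac1{2\pi^2}+o(1))\sqrt p(\log p)^2$ for all $a\in\Fp$.
\end{cor}

\subsection{Notation}
We put $e(\theta)=e^{2\pi i\theta}$ and $\log_+x=\log\max(x,1)$. The distance from $\theta$ to $\Z$ is $\|\theta\|$, the divisor function is $d(n)$, and $\chi$ is the non-principal character modulo $3$. We normalize Kloosterman sums by
\[
\Kl(a):=\frac1{\sqrt p}\sum_{x\in\Fp}e\Big(\frac{ax+\bar x}p\Big),
\]
so that $\Kl(a)\in[-2,2]$ for $a\in\Fp$. The symbols $\pr_a$, $\ex_a$ and $\|\cdot\|_{2r}$ refer to the uniform probability measure on $\Fp$. The letter $\ell$ denotes a prime. Implied constants are absolute unless a subscript says otherwise.

\section{Key components of the proof of Theorem \ref{Thm:Main}}\label{Sec:Components}

An arc $I$ from $\alpha_1$ to $\alpha_2$ has Fourier coefficients
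\begin{equation}\label{Eq:Ihat}
\widehat I(h)=\frac{e(-h\alpha_1)-e(-h\alpha_2)}{2\pi ih}\qquad(h\ne0).
\end{equation}
In Lemma \ref{Lem:Fourier} we check the expansion
\begin{equation}\label{Eq:Fourier}
\Delta(a;I,J)=\sum_{0<|h|,|k|<p}\widehat I(h)\widehat J(k)\Kl(ahk)+O\Big(\frac{\log p}{\sqrt p}\Big).
\end{equation}
We group the terms according to the value of $hk$, and set
\[
c(n)=c_{I,J}(n):=\sum_{\substack{h,k\in\Z\\hk=n}}\widehat I(h)\widehat J(k),\qquad
\Lambda(I,J;y):=\sum_{0<|n|\le y}|c(n)|.
\]
Pairing $(h,k)$ with $(-h,-k)$ shows that $c(n)$ is real, and \eqref{Eq:Ihat} gives $|c(n)|\le d(|n|)/|n|$. The remaining terms are bounded by
\[
T_y(a):=\sup_{I,J}\Bigg|\sum_{\substack{0<|h|,|k|<p\\|hk|>y}}\widehat I(h)\widehat J(k)\Kl(ahk)\Bigg| .
\]
Hence, for large $p$ and $2\le y<p$,
\begin{equation}\label{Eq:Split}
\Big|\Delta(a;I,J)-\sum_{0<|n|\le y}c(n)\Kl(an)\Big|\le T_y(a)+1 .
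\end{equation}
The upper bound in Theorem \ref{Thm:Main} rests on the next two results.

\begin{thm}\label{Thm:Head}
There is an absolute constant $c_0>0$ such that, for all $y\ge2$ and all arcs $I,J$,
\[
2\Lambda(I,J;y)\le\kappa(\log y)^2-c_0\big(\log_+(y\delta)\big)^2+O(\log y),
\]
where $\delta=\max(\delta(I),\delta(J))$.
\end{thm}

This is sharp. Indeed $\widehat{I_0}(h)=-\sqrt3\chi(h)/(2\pi h)$, and therefore
\begin{equation}\label{Eq:Middle}
2\Lambda(I_0,I_0;y)=\frac6{\pi^2}\sum_{\substack{n\le y\\3\nmid n}}\frac{d(n)}n=\kappa(\log y)^2+O(\log y).
\end{equation}

\begin{thm}\label{Thm:Tail}
There is an absolute constant $y_0$ such that, for $y_0\le y\le\log p$,
\[
\pr_a\big(T_y(a)>1\big)\le\exp\big(-y/(\log y)^4\big).
\]
\end{thm}

\begin{proof}[Proof of the upper bound in Theorem \ref{Thm:Main}, assuming Theorems \ref{Thm:Head} and \ref{Thm:Tail}]
Take $y=e^{\tau-C_1}$, where $C_1$ is a large constant. If $C$ is large in terms of $C_1$, then $y_0\le y\le\log p$, and Theorem \ref{Thm:Head} gives $2\Lambda(I,J;y)\le V-2$ for all arcs $I,J$. By \eqref{Eq:Split} we have $D(a)\le V-1+T_y(a)$. Thus $D(a)>V$ forces $T_y(a)>1$, and so
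\[
\pr_a(D(a)>V)\le\exp\big(-e^{\tau-C_1}/\tau^4\big).\qedhere
\]
\end{proof}

For the lower bound a single box is enough.

\begin{thm}\label{Thm:Fixed}
There are absolute constants $y_1$ and $C_2$ with the following property. Suppose that $y\ge y_1$ and $y(\log y)^5\le\log p$. Then, for all arcs $I,J$ and either sign,
\[
\pr_a\big(\pm\Delta(a;I,J)\ge2\Lambda(I,J;y)-C_2\log y\log_2y\big)\ge\exp(-12y\log_2y).
\]
\end{thm}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm:Main}, assuming Theorem \ref{Thm:Fixed}]
Let $C_3$ be a large constant and put
\begin{equation}\label{Eq:yz}
y=e^\tau\tau^{C_3},\qquad z=y(\log y)^5 .
\end{equation}
If $C$ is large in terms of $C_3$, then $y\ge y_1$ and $z\le\log p$. Also \eqref{Eq:Middle} gives $2\Lambda(I_0,I_0;y)-C_2\log y\log_2y>V$. Hence
\begin{equation}\label{Eq:Lower}
\pr_a(D(a)>V)\ge\exp(-12y\log_2y)=\exp\big(-e^{\tau+O(\log\tau)}\big).\qedhere
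\end{equation}
\end{proof}

\subsection{Organization of the paper}
Section \ref{Sec:Prelim} contains the Fourier expansion and the moment estimates. Theorems \ref{Thm:Head}, \ref{Thm:Tail} and \ref{Thm:Fixed} are proved in Sections \ref{Sec:Head}, \ref{Sec:Tail} and \ref{Sec:Fixed}. Theorem \ref{Thm:Structure} is deduced in Section \ref{Sec:Structure}. Section \ref{Sec:Uniform} treats Theorem \ref{Thm:Uniform} and Corollary \ref{Cor:Lehmer}.

\section{Preliminary results}\label{Sec:Prelim}

\subsection{The Fourier expansion}

\begin{lem}\label{Lem:Fourier}
The formula \eqref{Eq:Fourier} holds uniformly in $a$, $I$ and $J$.
\end{lem}

\begin{proof}
Each coordinate of a point of $\mathcal H_a$ takes every value $x/p$ with $0<x<p$ exactly once. It follows that
\[
\sqrt p\,\Delta(a;I,J)=\sum_{(\theta,\theta')\in\mathcal H_a}\big(\one_I(\theta)-|I|\big)\big(\one_J(\theta')-|J|\big)+O(1).
\]
The truncated Fourier series of the sawtooth function \cite[Appendix D]{MV07} gives
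\[
\one_I(\theta)-|I|=\sum_{0<|h|<p}\widehat I(h)e(h\theta)+O\Big(\sum_{\mu=1}^2\min\Big(1,\frac1{p\|\theta-\alpha_\mu\|}\Big)\Big),
\]
and similarly for $J$. In particular the truncated series are bounded. Summed over $\mathcal H_a$, the error terms contribute $O(\log p)$. Finally, the sum of $e(h\theta+k\theta')$ over $\mathcal H_a$ equals $\sqrt p\Kl(ahk)$ when $p\nmid hk$.
\end{proof}

\subsection{Moments of Kloosterman sums}
Let $\X(b)$, for $b\in\Fp$, be independent random variables with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. The next lemma is well known (see \cite{FGKM14} and \cite{FKM15}). We recall the argument because the dependence on $m$ matters here.

\begin{lem}\label{Lem:Katz}
For $b_1,\dots,b_m\in\Fp$, not necessarily distinct,
\[
\Big|\ex_a\prod_{j=1}^m\Kl(ab_j)-\ex\prod_{j=1}^m\X(b_j)\Big|\le\frac{2^m}{\sqrt p}.
\]
\end{lem}

\begin{proof}
By the work of Deligne and Katz \cite{Ka88}, $-\Kl$ is the trace function of a lisse sheaf of rank $2$ and weight $0$ on $\mathbb G_m$. This sheaf is tame at $0$, its slopes at $\infty$ equal $1/2$, and its arithmetic and geometric monodromy groups are $\mathrm{SL}_2$. For a direct sum of distinct dilates of it, both groups are the full product of copies of $\mathrm{SL}_2$, by the Goursat--Kolchin--Ribet criterion \cite{FGKM14, FKM15}.

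The tensor product of the dilates by $b_1,\dots,b_m$ thus splits into a trivial sheaf of rank $\ex\prod_j\X(b_j)$ and a sheaf $\mathcal F$ with no geometric coinvariants. The trivial part is zero when $m$ is odd, so the sign $(-1)^m$ is harmless. The Euler--Poincar\'e formula gives $\dim H^1_c(\mathcal F)=\mathrm{Swan}_\infty(\mathcal F)\le2^{m-1}$. By Deligne's theorem, the sum of the traces of $\mathcal F$ over $\Fp$ has modulus at most $2^{m-1}\sqrt p$. We divide by $p-1$.
\end{proof}

\begin{lem}\label{Lem:Moments}
Let $w_n$ be complex numbers, indexed by integers that are distinct and non-zero modulo $p$. For every integer $r\ge1$,
\[
\Big\|\sum_nw_n\Kl(an)\Big\|_{2r}\ll\Big(r\sum_n|w_n|^2\Big)^{1/2}+p^{-1/(4r)}\sum_n|w_n|.
\]
\end{lem}

\begin{proof}
Expanding the power and applying Lemma \ref{Lem:Katz}, we get
\[
\ex_a\Big|\sum_nw_n\Kl(an)\Big|^{2r}\le\ex\Big|\sum_nw_n\X(n)\Big|^{2r}+p^{-1/2}\Big(2\sum_n|w_n|\Big)^{2r}.
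\]
The $\X(n)$ are independent, symmetric and bounded. So the result follows from Khintchine's inequality, after conditioning on their absolute values.
\end{proof}

\section{The low frequencies in the Fourier expansion: Proof of Theorem \ref{Thm:Head}}\label{Sec:Head}

For $x=(x_1,x_2)\in\T^2$ put $f(x):=e(x_1)-e(x_2)$. For $\alpha,\beta\in\T^2$ let
\[
S(\alpha,\beta;y):=\sum_{n\le y}\frac1n\Big|\sum_{\substack{h,k\ge1\\hk=n}}f(h\alpha)f(k\beta)\Big| .
\]
Suppose that $\alpha$ and $\beta$ are the pairs of endpoints of $I$ and $J$. We separate the four choices of signs of $h$ and $k$, and use \eqref{Eq:Ihat} and $f(-x)=\overline{f(x)}$. This gives
\[
2\Lambda(I,J;y)\le\frac1{\pi^2}\big(S(\alpha,\beta;y)+S(\alpha,-\beta;y)\big).
\]
Since $\delta(-\beta)=\delta(\beta)$, it is enough to prove that
\begin{equation}\label{Eq:Goal}
S(\alpha,\beta;y)\le\frac23(\log y)^2-\frac1{600}\big(\log_+(y\delta)\big)^2+O(\log y),
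\end{equation}
where $\delta=\max(\delta(\alpha),\delta(\beta))$.

\subsection{An inequality for closed subgroups of the torus}
Let $G$ be a closed subgroup of $\T^2$. Let $\xi_1,\xi_2$ be the restrictions to $G$ of the characters $e(x_1)$ and $e(x_2)$, and write the dual group additively. Denote the orders of $\xi_1$, $\xi_2$ and $\xi_1-\xi_2$ by $q_1$, $q_2$ and $q_0$. These may be infinite, and we put $1/\infty=0$.

Let $M$ be divisible by those of $q_1,q_2$ that are finite. For $t\in(\Z/M\Z)^*$ define
\[
\rho_G(t):=\sum_{\substack{1\le\mu,\nu\le2\\q_\mu,q_\nu<\infty}}(-1)^{\mu+\nu}\,\one(t\xi_\mu=\xi_\nu).
\]
We then set
\[
W(G):=\frac1{\varphi(M)}\sum_t\rho_G(t)^2,\qquad\gamma(G):=\Big(1-\frac1{q_0}\Big)^2W(G).
\]
Neither quantity depends on the choice of $M$. For $q\in\{3,6\}$, we say that $G$ has \emph{type $q$} if $\xi_2=-\xi_1$ and $q_1=q$.

\begin{lem}\label{Lem:Group}
If $G$ has type $3$ or $6$, then $\gamma(G)=16/9$. Otherwise $\gamma(G)\le7/4$.
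\end{lem}

\begin{proof}
If $q_1$ or $q_2$ is infinite, then $\rho_G$ takes only the values $0$ and $1$, so $\gamma(G)\le1$. If $\xi_1=\xi_2$, then $\gamma(G)=0$. In the remaining cases let $q$ be the least common multiple of $q_1$ and $q_2$, and note that $q_0\mid q$.

Suppose first that $\xi_2=t_0\xi_1$ for a unit $t_0$. Then $q_1=q_2=q$ and $t_0\not\equiv1\pmod q$. With congruences taken modulo $q$, we have
\[
\rho_G(t)=2\cdot\one(t\equiv1)-\one(t\equiv t_0)-\one(t\equiv t_0^{-1}).
\]
Hence $W(G)\le8/\varphi(q)$. If $\varphi(q)\ge6$, this is at most $4/3$. If $\varphi(q)=4$, then $q\le12$, and $\gamma(G)\le2(11/12)^2<7/4$. If $\varphi(q)=2$, then $t_0\equiv-1$ and $W(G)=4$. In this last case $q=4$ gives $q_0=2$ and $\gamma(G)=1$, while $q\in\{3,6\}$ gives $q_0=3$ and $\gamma(G)=16/9$.

Suppose next that there is no such $t_0$. Then the terms with $\mu\ne\nu$ vanish, and
\[
W(G)=\frac1{\varphi(q_1)}+\frac1{\varphi(q_2)}+\frac2{\varphi(q)}.
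\]
If $\varphi(q)=1$, then $q\le2$ and $\gamma(G)\le1$. If $\varphi(q)=2$, then $q\le6$ and $W(G)\le5/2$, so that $\gamma(G)\le125/72<7/4$. Finally let $\varphi(q)\ge4$. If $q_1\le2$, then $\varphi(q_2)=\varphi(q)$ and $W(G)\le7/4$, and the case $q_2\le2$ is symmetric. If both orders exceed $2$, then $W(G)\le3/2$.
\end{proof}

\subsection{The contribution of one block}
Let $B\ge2$ be an integer. We call $H\ge1$ \emph{regular} for $\alpha\in\T^2$ if there is no $m\in\Z^2$ with
\[
|m_1|,|m_2|\le B\qquad\text{and}\qquad\frac1{BH}<\|m\cdot\alpha\|\le\frac1H .
\]
For $H,K\ge1$ we consider the block
\[
S_{H,K}:=\sum_n\frac1n\Bigg|\sum_{\substack{hk=n\\H\le h<BH,\ K\le k<BK}}f(h\alpha)f(k\beta)\Bigg| .
\]
We call this block \emph{resonant} if $\delta(\alpha)\le1/(BH)$ and $\delta(\beta)\le1/(BK)$.

\begin{pro}\label{Pro:Block}
There is an absolute constant $B$ with the following property. If $H$ is regular for $\alpha$, if $K$ is regular for $\beta$, and if the block is not resonant, then
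\[
S_{H,K}\le1.33\,(\log B)^2 .
\]
\end{pro}

\begin{proof}
Suppose not. Then for each $B$ there is a counterexample $(\alpha,\beta,H,K)$, whose dependence on $B$ we suppress. We let $B\to\infty$.

\emph{Step 1: the limiting subgroups.}
Pass to a subsequence along which, for each $m\in\Z^2$, the inequality $\|m\cdot\alpha\|\le1/(BH)$ is eventually true or eventually false. Let $\mathcal R$ be the set of $m$ for which it is eventually true. If $m,m'\in\mathcal R$, then eventually $\|(m-m')\cdot\alpha\|\le1/H$, and regularity gives $m-m'\in\mathcal R$. So $\mathcal R$ is a subgroup of $\Z^2$. Let $G\subset\T^2$ be its annihilator.

The sum $\sum_{H\le h<BH}e(h\theta)/h$ equals $\log B+O(1)$ when $\|\theta\|\le1/(BH)$. By partial summation it is $O(1)$ when $\|\theta\|>1/H$. Comparing Fourier coefficients, we find that
\begin{equation}\label{Eq:Weak}
\frac1{\log B}\sum_{H\le h<BH}\frac{F(h\alpha)}h\longrightarrow\int_GF(x)\,dx
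\end{equation}
for every continuous $F$ on $\T^2$, where $dx$ is the Haar probability measure. Along a further subsequence, $\beta$ and $K$ define a subgroup $G'$ in the same way. We mark the data attached to $G'$ with a prime.

If $G$ has type $q$, then $(q,0)$, $(0,q)$ and $(1,1)$ lie in $\mathcal R$, and $(j,0)$ does not for $0<j<q$. Hence, for large $B$,
\begin{equation}\label{Eq:Near}
\alpha\text{ is within }1/(BH)\text{ of one of the points }\pm(1/q,-1/q).
\end{equation}
Since the blocks are not resonant, $G$ and $G'$ do not both have type $3$.

\emph{Step 2: moving prime factors.}
We claim that
\begin{equation}\label{Eq:Claim}
\limsup_{B\to\infty}\frac{S_{H,K}}{(\log B)^2}\le\big(\gamma(G)\gamma(G')\big)^{1/4}.
\end{equation}
Choose one modulus $M$ that serves for both groups. Let $s$ be a large multiple of $\varphi(M)$, and let $t_1,\dots,t_s$ run through the reduced classes modulo $M$, each equally often. By Dirichlet's theorem there are disjoint finite sets $\mathcal P_1,\dots,\mathcal P_s$ of arbitrarily large primes such that
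\[
\ell\equiv t_i\ (\mathrm{mod}\ M)\quad(\ell\in\mathcal P_i),\qquad L_i:=\sum_{\ell\in\mathcal P_i}\frac1\ell\ge s^2 .
\]
These sets are fixed as $B\to\infty$.

Put $\omega_i(h):=L_i^{-1}\#\{\ell\in\mathcal P_i:\ell\mid h\}$. This function is periodic, with mean $1$ and variance at most $s^{-2}$. The periods of the $\omega_i$ are pairwise coprime. So, for each $i$, the periodic function $\omega_i(h)\prod_{j\ne i}\omega_j(k)$ has mean $1$ and variance at most $(1+s^{-2})^s-1\le2/s$.

Choose $\epsilon(n)$ of modulus $1$ with $S_{H,K}=\sum_{h,k}\epsilon(hk)f(h\alpha)f(k\beta)/(hk)$. Here and below $H\le h<BH$ and $K\le k<BK$. By the Cauchy--Schwarz inequality,
\[
S_{H,K}=\sum_{h,k}\frac{\epsilon(hk)f(h\alpha)f(k\beta)}{hk}\,\omega_i(h)\prod_{j\ne i}\omega_j(k)+O\Big(\frac{(\log B)^2}{\sqrt s}\Big)
\]
for each $i$, once $B$ is large.

Let $\ell_1,\dots,\ell_s$ be independent random primes, with $\ell_j=\ell\in\mathcal P_j$ having probability $1/(\ell L_j)$, and put $P=\ell_1\cdots\ell_s$. We expand the weights and replace $h$ by $\ell_ih$ and $k$ by $(P/\ell_i)k$. Restoring the original ranges of summation costs $o((\log B)^2)$, because the primes are bounded. The main term above becomes
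\[
\ex\sum_{h,k}\frac{\epsilon(Phk)}{hk}f(\ell_ih\alpha)f\Big(\frac P{\ell_i}k\beta\Big).
\]
The factor $\epsilon(Phk)$ is the same for all $i$. We may therefore average over $i$ before taking absolute values. By \eqref{Eq:Weak} and its analogue for $G'$,
\begin{equation}\label{Eq:Limit}
\limsup_{B\to\infty}\frac{S_{H,K}}{(\log B)^2}\le\ex\int_G\int_{G'}|\Phi(x,x')|\,dx'dx+O(s^{-1/2}),
\end{equation}
where
\[
\Phi(x,x'):=\frac1s\sum_{i=1}^sf(\ell_ix)f\Big(\frac P{\ell_i}x'\Big).
\]

\emph{Step 3: the mean square of $\Phi$.}
By orthogonality,
\[
\int_Gf(\ell_ix)\overline{f(\ell_jx)}\,dx=\sum_{1\le\mu,\nu\le2}(-1)^{\mu+\nu}\one(\ell_i\xi_\mu=\ell_j\xi_\nu).
\]
Let $i\ne j$. If $\xi_\mu$ or $\xi_\nu$ has infinite order, then the relation $\ell_i\xi_\mu=\ell_j\xi_\nu$ can hold for at most one value of the ratio $\ell_i/\ell_j$. We exclude such relations by taking all the primes large enough in terms of $G$ and $G'$. The integral is then $\rho_G(t_it_j^{-1})$. In the same way, the corresponding integral over $G'$ is $\rho_{G'}(t_jt_i^{-1})$. The ratios $t_it_j^{-1}$ cover the reduced classes evenly, and the terms with $i=j$ contribute $O(1/s)$. Hence
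\[
\iint|\Phi|^2=\frac1{\varphi(M)}\sum_t\rho_G(t)\rho_{G'}(t^{-1})+O\Big(\frac1s\Big)\le\sqrt{W(G)W(G')}+O\Big(\frac1s\Big).
\]
Moreover $\Phi(x,x')$ vanishes if $x_1=x_2$ or $x_1'=x_2'$. So it is non-zero only on a set of measure at most $(1-1/q_0)(1-1/q_0')$. The Cauchy--Schwarz inequality now gives
\[
\iint|\Phi|\le\big(\gamma(G)\gamma(G')\big)^{1/4}+O(s^{-1/2}).
\]
Letting $s\to\infty$ in \eqref{Eq:Limit} proves \eqref{Eq:Claim}.

If one of the two groups has neither type $3$ nor type $6$, then Lemma \ref{Lem:Group} bounds the right side of \eqref{Eq:Claim} by $(28/9)^{1/4}<1.33$. This is a contradiction.

\emph{Step 4: groups of type $6$.}
We are left with the case where $G$ and $G'$ have types $q,q'\in\{3,6\}$, not both equal to $3$. By \eqref{Eq:Near} we may replace $f(h\alpha)$ and $f(k\beta)$ in $S_{H,K}$ by
\[
u(h)=2\sin(2\pi h/q)\qquad\text{and}\qquad v(k)=2\sin(2\pi k/q'),
\]
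at a cost of $O(\log B)$. These functions vanish on multiples of $3$ and have modulus $\sqrt3$ elsewhere. Therefore
\begin{equation}\label{Eq:Trivial}
\sum_{h,k}\frac{|u(h)v(k)|}{hk}=\frac43(\log B)^2+O(\log B).
\end{equation}
Let $(h,6)=(k,6)=1$. If $q=3$, then $u(2h)=-u(h)$. If $q=6$, then $u(2h)=u(h)$ and $u(4h)=-u(h)$. The same holds for $v$. It follows that
\begin{align*}
u(2h)v(k)+u(h)v(2k)&=0\qquad\text{if }q\ne q',\\
u(4h)v(k)+u(2h)v(2k)&=0\qquad\text{if }q=q'=6.
\end{align*}
In each identity the two terms belong to the same $n$, so they can be deleted from $S_{H,K}$. Up to $O(\log B)$, the deleted terms contribute $\frac13(\log B)^2$ to \eqref{Eq:Trivial} in the first case and $\frac16(\log B)^2$ in the second. Hence $S_{H,K}\le\frac76(\log B)^2+O(\log B)$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Head}]
Fix $B$ as in Proposition \ref{Pro:Block}, and let $N=\lfloor\log y/\log B\rfloor$. Then
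\[
S(\alpha,\beta;y)\le\sum_{\substack{i,j\ge0\\i+j\le N}}S_{B^i,B^j}.
\]
The number of blocks is $\frac12(\log y/\log B)^2+O(\log y)$, and each contributes $O(1)$. A given vector $m$ prevents at most one power of $B$ from being regular for $\alpha$, and likewise for $\beta$. Hence the blocks with an irregular parameter contribute $O(\log y)$ in total.

We have $|f(h\alpha)|=\sqrt3|\chi(h)|+O(h\delta(\alpha))$. So, for a resonant block, the triangle inequality gives
\[
S_{B^i,B^j}\le\frac43(\log B)^2+O\big(B^{-i}+B^{-j}+B^i\delta(\alpha)+B^j\delta(\beta)\big).
\]
Summed over the resonant blocks, these error terms are $O(\log y)$. Every other block with regular parameters contributes at most $(\frac43-\frac1{300})(\log B)^2$.

It remains to count the blocks that are not resonant. We may assume that $\delta=\delta(\alpha)\ge1/y$. No block with $i\ge i_0:=\lfloor\log(1/\delta)/\log B\rfloor$ is resonant. The number of such blocks is at least
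\[
\frac12(N-i_0+1)^2\ge\frac12\Big(\frac{\log(y\delta)}{\log B}\Big)^2 .
\]
This proves \eqref{Eq:Goal}.
\end{proof}

\section{The distribution of the tail in the Fourier expansion: Proof of Theorem \ref{Thm:Tail}}\label{Sec:Tail}

We begin with a sum over one variable. Cutting it into short pieces keeps the grid small, so that Lemma \ref{Lem:Moments} applies at every length up to $p$.

\begin{lem}\label{Lem:Dyadic}
Let $\mathcal I\subset[H,2H]\cap[1,p)$ be an interval, and let $r$ be an integer with $20\le r\le\min(H^{1/2},p^{1/16})$. Then
\[
\Bigg\|\sup_{\theta\in\T}\Big|\sum_{h\in\mathcal I}\frac{\Kl(ah)e(h\theta)}h\Big|\Bigg\|_{2r}\ll H^{-1/5}+p^{-1/(8r)}.
\]
\end{lem}

\begin{proof}
Put $H_0=\min(H,p^{1/8})$, and cut $\mathcal I$ into $O(H/H_0)$ intervals of length at most $H_0$. On a piece starting at $h_0$, we may multiply the sum by $e(-h_0\theta)$ without changing its modulus. That modulus is therefore a Lipschitz function of $\theta$, with constant $O(H_0^2/H)$. So we may restrict $\theta$ to $\lceil H_0^2\rceil$ equally spaced points, at a cost of $O(1/H)$.

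We bound the $2r$-th power of the maximum by the sum of the $2r$-th powers, and apply Lemma \ref{Lem:Moments}. Each piece then has norm
\[
\ll\frac{H_0^{1/r}}H\Big(\sqrt{rH_0}+p^{-1/(4r)}H_0\Big).
\]
By Minkowski's inequality the total is $\ll H_0^{1/r}\big(\sqrt{r/H_0}+p^{-1/(4r)}\big)$. Since $20\le r\le H_0^{1/2}$, this is $\ll H_0^{-1/5}+p^{-1/(8r)}$. The lemma follows because $p^{-1/40}\le p^{-1/(8r)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Tail}]
Let $Y=y^2$ and $r=\lceil y/(\log y)^4\rceil$. As $y_0\le y\le\log p$ and $y_0$ is large, we have
\begin{equation}\label{Eq:rSmall}
p^{-1/(8r)}\le\exp\big(-(\log_2p)^4/16\big)\le(\log p)^{-3}.
\end{equation}
Write $T_y\le T'+T''$, where $T'$ is defined by the terms with $|h|,|k|\le Y$, and $T''$ by the other terms.

The sum defining $T'$ is a function of the four endpoints. By \eqref{Eq:Ihat}, its partial derivatives are $O(Y\log Y)$. We restrict each endpoint to $\lceil Y^2\rceil$ equally spaced points, at a cost of $O(\log Y/Y)$. At each of the $O(Y^8)$ grid points the sum has the form
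\[
\sum_{y<|n|\le Y^2}w_n\Kl(an),\qquad|w_n|\le\frac{d(|n|)}{|n|}.
\]
These $n$ are distinct and non-zero modulo $p$. We have $\sum|w_n|^2\ll(\log y)^3/y$ and $\sum|w_n|\ll(\log y)^2$, and also $Y^{4/r}\ll1$. So Lemma \ref{Lem:Moments} and \eqref{Eq:rSmall} give
\[
\|T'\|_{2r}\ll\Big(\frac{r(\log y)^3}y\Big)^{1/2}+p^{-1/(4r)}(\log y)^2+\frac{\log Y}Y\ll\frac1{\sqrt{\log y}}.
\]

For $T''$, consider first the terms with $|h|\ge|k|$. We fix $k$ and the sign of $h$, use $|\widehat J(k)|\le1/|k|$, and split the range of $|h|$ at the points $2^j\max(Y,|k|)$. Multiplication by $\pm k$ permutes $\Fp$, so Lemma \ref{Lem:Dyadic} applies to each piece. The terms with $|k|>|h|$ are treated in the same way. By Minkowski's inequality and \eqref{Eq:rSmall},
\[
\|T''\|_{2r}\ll\sum_{1\le k<p}\frac1k\Big(\max(Y,k)^{-1/5}+p^{-1/(8r)}\log p\Big)\ll\frac{\log Y}{Y^{1/5}}+\frac1{\log p}.
\]
Hence $\|T_y\|_{2r}\le1/e$ if $y_0$ is large enough. Markov's inequality gives $\pr_a(T_y(a)>1)\le e^{-2r}$.
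\end{proof}

\section{Large values for a fixed box: Proof of Theorem \ref{Thm:Fixed}}\label{Sec:Fixed}

\begin{proof}[Proof of Theorem \ref{Thm:Fixed}]
Fix the sign, and put $\eta=1/\log y$ and
\[
A=2\Lambda(I,J;y)\ll(\log y)^2,\qquad U(a)=\pm\sum_{0<|n|\le y}c(n)\Kl(an).
\]
We first show that
\begin{equation}\label{Eq:HeadLarge}
\pr_a\big(U(a)\ge(1-4\eta)A\big)\ge\eta^{11y}.
\end{equation}
We may assume that $A>0$. Let $Z(a)=(A+U(a))/(2A)$, which lies in $[0,1]$. Let $\mathbf Z$ be the random variable obtained from $Z(a)$ by replacing each $\Kl(an)$ with $\X(n)$. Expanding the power and using Lemma \ref{Lem:Katz}, we see that for every integer $r\ge1$
\[
|\ex_aZ(a)^r-\ex\,\mathbf Z^r|\le p^{-1/2}\Big(\frac{A+2\Lambda(I,J;y)}{2A}\Big)^r=p^{-1/2}.
\]
For large $y$, each of the events $\X(n)\ge2-4\eta$ and $\X(n)\le-2+4\eta$ has probability at least $\eta^2$. By independence, $\mathbf Z\ge1-\eta$ with probability at least $\eta^{4y}$. Therefore
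\[
\pr_a\big(Z(a)\ge1-2\eta\big)\ge\ex_aZ(a)^r-(1-2\eta)^r\ge(1-\eta)^r\big(\eta^{4y}-e^{-\eta r}\big)-p^{-1/2}.
\]
We choose $r=\lceil5y\log y\log_2y\rceil$. Then $e^{-\eta r}\le\eta^{5y}$ and $(1-\eta)^r\ge\eta^{6y}$. Also $p^{-1/2}\le\eta^{11y}$, because $y(\log y)^5\le\log p$. This proves \eqref{Eq:HeadLarge}.

Now let $z=y(\log y)^5$. Theorem \ref{Thm:Tail} gives
\begin{equation}\label{Eq:TailZ}
\pr_a\big(T_z(a)>1\big)\le\exp\big(-\tfrac1{16}y\log y\big).
\end{equation}
So a proportion at least $\eta^{12y}$ of the residues satisfy both $T_z(a)\le1$ and $U(a)\ge(1-4\eta)A$. The terms with $y<|n|\le z$ are bounded by
\[
\sum_{y<|n|\le z}|c(n)|\ll\sum_{y<n\le z}\frac{d(n)}n\ll\log y\log_2y .
\]
For these residues, \eqref{Eq:Split} with $z$ in place of $y$ gives $\pm\Delta(a;I,J)\ge A-O(\log y\log_2y)$.
\end{proof}

\section{A structure theorem for large discrepancies: Proof of Theorem \ref{Thm:Structure}}\label{Sec:Structure}

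As in \cite{BGGK18} and \cite{LN24}, we place the cut-off so high that a large tail is rare even among the extreme residues.

\begin{proof}[Proof of Theorem \ref{Thm:Structure}]
Let $y$ and $z$ be as in \eqref{Eq:yz}, so that $\log z=\tau+O(\log\tau)$. By \eqref{Eq:Lower} and \eqref{Eq:TailZ}, the residues with $T_z(a)>1$ form a proportion at most $e^{-y}\le\exp(-e^\tau)$ of those with $D(a)>V$. Suppose now that $T_z(a)\le1$ and $|\Delta(a;I,J)|>V$, and put $\delta=\max(\delta(I),\delta(J))$. Then \eqref{Eq:Split} and Theorem \ref{Thm:Head} give
\[
\kappa\tau^2=V<2\Lambda(I,J;z)+2\le\kappa\tau^2-c_0\big(\log_+(z\delta)\big)^2+O(\tau\log\tau).
\]
Hence $\log_+(z\delta)\ll\sqrt{\tau\log\tau}$, which proves Part 1.

By \eqref{Eq:Ihat} we have $\widehat I(h)=\pm\widehat{I_0}(h)+O(\min(\delta,1/|h|))$, with a sign that does not depend on $h$. The same holds for $J$. Applying \eqref{Eq:Split} to both boxes, we obtain
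\begin{align*}
\big||\Delta(a;I,J)|-|\Delta(a;I_0,I_0)|\big|
&\ll1+\sum_{h\le z}\min\Big(\delta,\frac1h\Big)\log\frac{ez}h\\
&\ll1+\big(\log_+(z\delta)\big)^2\ll\tau\log\tau .
\end{align*}
Part 2 follows on taking the supremum over these $I$ and $J$.
\end{proof}

\section{A bound for every residue class: Proofs of Theorem \ref{Thm:Uniform} and Corollary \ref{Cor:Lehmer}}\label{Sec:Uniform}

To bound the tail for an individual $a$, we extract a short sum over prime factors of $h$. As in Burgess's method \cite{Bu62}, a high moment shows that the short sum is large at little more than $\sqrt p$ points.

\begin{lem}\label{Lem:AllA}
Fix $0<\ep<1/4$ and let $y=p^{1/2+\ep}$. Then $T_y(a)=o((\log p)^2)$ as $p\to\infty$, uniformly in $a\in\Fp$.
\end{lem}

\begin{proof}
By \eqref{Eq:Ihat},
\begin{equation}\label{Eq:TyRows}
T_y(a)\ll\sum_{0<|k|<p}\frac1{|k|}\sup_\theta\Big|\sum_{y/|k|<h<p}\frac{\Kl(ahk)e(h\theta)}h\Big| .
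\end{equation}
Fix $0<\eta<\ep/3$. Let $\mathcal P$ be the set of primes in $(p^{\eta^2},p^\eta]$, and put
\[
L=\sum_{\ell\in\mathcal P}\frac1\ell=\log\frac1\eta+o(1),\qquad\omega(h)=\frac1L\#\{\ell\in\mathcal P:\ell\mid h\}.
\]
For $m\le p^{2\eta}$ and large $p$, the sum of $1/h$ over the multiples $h<p$ of $m$ is $(1+O(\eta))(\log p)/m$. Expanding the square, we deduce that
\[
\sum_{h<p}\frac{(\omega(h)-1)^2}h\ll\Big(\frac1L+\eta\Big)\log p\ll\frac{\log p}L .
\]
So inserting the weight $\omega(h)$ changes each inner sum in \eqref{Eq:TyRows} by $O(L^{-1/2}\log p)$. We then replace $h$ by $\ell h$ and restore the original range of $h$, which costs $O(\eta\log p)$. This gives
\begin{equation}\label{Eq:TyR}
T_y(a)\ll\frac{(\log p)^2}{\sqrt L}+\frac1L\sum_{\substack{0<h,|k|<p\\h|k|>y}}\frac{R(ahk)}{h|k|},
\qquad R(b):=\sup_\theta\Big|\sum_{\ell\in\mathcal P}\frac{\Kl(b\ell)e(\ell\theta)}\ell\Big| .
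\end{equation}

Let $\mathcal E$ be the set of $b\in\Fp$ with $R(b)>1$. The sum defining $R(b)$ has derivative $O(p^\eta)$ in $\theta$. Hence there is a fixed set of $O(p^\eta)$ points $\theta$ such that, for each $b\in\mathcal E$, this sum exceeds $1/2$ in modulus at one of them. We apply Lemma \ref{Lem:Moments} at each of these points, with $r=\lceil\eta^{-2}\rceil$. Markov's inequality gives
\[
\#\mathcal E\ll_\eta p^{1+\eta}\big(p^{-\eta^2r}+p^{-1/2}\big)\ll p^{1/2+\eta}.
\]
For each $b\in\Fp$, the divisor bound gives
\[
\sum_{\substack{y<|n|<p^2\\an\equiv b\ (\mathrm{mod}\ p)}}\frac{d(|n|)}{|n|}\ll_\eta p^\eta\Big(\frac1y+\frac{\log p}p\Big)\ll p^{\eta-1/2-\ep}.
\]
Since $R(b)\le2L$, the terms of \eqref{Eq:TyR} with $ahk\in\mathcal E$ contribute $O_\eta(p^{2\eta-\ep})=o(1)$. The other terms contribute $O((\log p)^2/L)$. Thus $T_y(a)\ll L^{-1/2}(\log p)^2$ for all large $p$. We finish by letting $\eta\to0$.
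\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Uniform}]
Take $y=p^{1/2+\ep}$ in \eqref{Eq:Split}. Theorem \ref{Thm:Head} and Lemma \ref{Lem:AllA} give
\[
D(a)\le\big(\kappa(1/2+\ep)^2+o(1)\big)(\log p)^2 .
\]
The result follows, since $\ep$ is arbitrary and $\kappa/4=1/(3\pi^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Lehmer}]
Let $I_1=[0,1/2]$. The map $(x,y)\mapsto(p-x,p-y)$ exchanges the solutions with both coordinates odd and those with both coordinates even. After halving, the latter correspond to the points of $\mathcal H_{\bar4a}$ in $I_1\times I_1$. Hence
\[
E(a)=-2\sqrt p\,\Delta(\bar4a;I_1,I_1).
\]
For $h\ne0$, the coefficient $\widehat{I_1}(h)$ is $1/(\pi ih)$ if $h$ is odd and $0$ if $h$ is even. Therefore
\[
2\Lambda(I_1,I_1;y)=\frac8{\pi^2}\sum_{\substack{n\le y\\2\nmid n}}\frac{d(n)}n=\frac{(\log y)^2}{\pi^2}+O(\log y).
\]
We repeat the two deductions of Section \ref{Sec:Components} for this box, with $1/\pi^2$ in place of $\kappa$ and $V/2$ in place of $V$. The formula above replaces Theorem \ref{Thm:Head} and \eqref{Eq:Middle}, and we obtain the first assertion. For the second, we take $y=p^{1/2+\ep}$ in \eqref{Eq:Split}, apply Lemma \ref{Lem:AllA}, and let $\ep\to0$.
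\end{proof}

\end{document}
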